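\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Concurrence {\it vs} purity: Exact regions for local and bi-local channels acting on Bell states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which values of the concurrence $C$ and the purity $P$ can be produced from a Bell state by arbitrary (including non-unital) local channels. This solves two problems left open by Ziman and Bu\v zek. For a channel acting on one qubit, the maximal concurrence follows three arcs: the Werner line, the line $C=\sqrt{2P-3/4}$, and the line $C=(2P-1)^{1/4}$. For independent channels acting on both qubits, a physical point of the diagram is achievable if and only if $P\le\max\{1-2C+2C^2,(1-\sqrt C+C)^2\}$. We also solve the problem for any number of Bell pairs assisted by shared randomness, where the condition becomes $P\le 1-C+C^2$. The last two results rest on a constraint that holds in every input dimension: the two largest eigenvalues of the partially transposed output sum to at most one. Finally, we show that a Bell state relaxing to a pure product state in independent environments must pass through a state of purity at most $9/16$, and that this value is sharp.
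\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two facts govern the fate of a Bell pair in separate environments: {\it i) local channels cannot increase entanglement}, and {\it ii) diluting maximal entanglement into partially entangled pure states requires communication} \cite{hayden,harrow}. A pair that has lost a part of its entanglement to local noise is therefore mixed. In this paper we find exactly how mixed it can be, and how mixed it has to be.

We consider three settings of increasing generality. In the first, a channel (a completely positive trace-preserving map) acts on one qubit of the singlet $\psi_s=\frac14(I-\sum_j\sigma_j\otimes\sigma_j)$, so that $\varrho=\cE\otimes\cI[\psi_s]$. In the second the noise is {\it bi-local}, $\varrho=\cE_A\otimes\cE_B[\psi_s]$. In both settings the singlet can be replaced by any other Bell state, such as $\ket{\phi_+}=(\ket{00}+\ket{11})/\sqrt2$, because a rotation of the first qubit can be absorbed into the channel. In the third setting the parties share classical randomness and a maximally entangled state $\ket{\Psi_d}=d^{-1/2}\sum_k\ket{kk}$ of arbitrary dimension, and each of them outputs one qubit:
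\begin{equation}
\label{losr}
\varrho=\sum_k q_k\,\cE_A^{(k)}\otimes\cE_B^{(k)}[\Psi_d]\,.
\end{equation}
This covers classically correlated noise, as well as any processing of any number of Bell pairs without communication.

The purity of a state is $P=\Tr[\varrho^2]$. Its concurrence is given by the formula of Wootters \cite{wootters},
\begin{equation}
C=\max\{0,\mu_1-\mu_2-\mu_3-\mu_4\}\,,
\end{equation}
where $\mu_1\ge\dots\ge\mu_4\ge0$ are the square roots of the eigenvalues of $\varrho\tilde\varrho$, and $\tilde\varrho=(\sigma_y\otimes\sigma_y)\varrho^*(\sigma_y\otimes\sigma_y)$. Equivalently, $C$ is the least average concurrence of a pure-state decomposition of $\varrho$. The physical part of the concurrence-purity (C-P) diagram is delimited by the maximally entangled mixed states (MEMS) \cite{ishizaka,munro,wei}. It consists of the segment $C=0$, $\frac14\le P\le1$, and of the points with $C>0$ and $P_{\rm MEMS}(C)\le P\le1$, where
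\begin{equation}
\label{mems}
P_{\rm MEMS}(C)=\begin{cases}\frac13+\frac12C^2\,,&0<C\le\frac23\,,\\[2pt] 1-2C+2C^2\,,&\frac23\le C\le1\,.\end{cases}
\end{equation}

Ziman and Bu\v zek \cite{ziman} asked which part of this diagram is achievable from the singlet. They proved that {\it unital} channels on one qubit fill, for $C>0$, the band between the Werner line and the decoherence line,
\begin{equation}
\label{unital}
P_W(C)=\tfrac13(1+C+C^2)\ \le\ P\ \le\ P_D(C)=\tfrac12(1+C^2)\,.
\end{equation}
They also showed that exponential decay leaves this band along the line $C=(2P-1)^{1/4}$, and that no channel on a single qubit produces the MEMS. They left open the maximal concurrence for non-unital channels and the boundaries for bi-local channels, and they conjectured that $P\le P_D(C)$ for every channel on one qubit.

This conjecture follows at once from the later inequality $C^2\ge2(\Tr[\varrho^2]-\Tr[\varrho_B^2])$ of Mintert and Buchleitner \cite{mintert}, since the reduced state $\varrho_B$ equals $I/2$. We do not count it among our results. Helm and Strunz \cite{helm} refined the band (\ref{unital}) according to the Kraus rank, and showed that bi-local {\it unital} channels give the same band. Aiello {\it et al.} \cite{aiello} obtained the MEMS from the singlet by maps on one qubit that do not preserve the trace. Milne {\it et al.} \cite{milne} bounded the concurrence by the volume of the steering ellipsoid. Their results show that amplitude damping maximizes the concurrence for a given shift of the Bloch ball. The maximal entanglement for given reduced states is also known \cite{adesso,baio,liu}, and the band (\ref{unital}) serves as a reference in studies of particular noise models \cite{pineda,gonzalez}. To our knowledge, the achievable region for general channels has not been determined in any of the three settings. We determine it in all of them.

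Section II collects inequalities valid for all two-qubit states. In Sec.~III we solve the problem for a channel on one qubit [Eq.~(\ref{result1})]. In Sec.~IV we derive a spectral constraint on the states (\ref{losr}), and in Sec.~V we add the estimates specific to bi-local channels. Section VI combines them into the two remaining regions [Eqs.~(\ref{result2}) and (\ref{result3})]. Time evolutions are discussed in Sec.~VII, and open questions in the Conclusion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concurrence and partial transposition}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write a two-qubit state as
\begin{equation}
\varrho=\tfrac14\Big(I+\vec a\cdot\vec\sigma\otimes I+I\otimes\vec b\cdot\vec\sigma+\sum_{jk}M_{jk}\,\sigma_j\otimes\sigma_k\Big)
\end{equation}
and put $a=|\vec a|$, $b=|\vec b|$ and $K=M-\vec a\,\vec b^{\,T}$. The state $\tilde\varrho$ differs from $\varrho$ by the signs of $\vec a$ and $\vec b$. Hence
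\begin{equation}
\label{purity}
P=\tfrac14\big(1+a^2+b^2+\Tr[M^TM]\big)=\tfrac12(a^2+b^2)+\sum_j\mu_j^2\,.
\end{equation}
The partial transpose on the second qubit is denoted by $\varrho^\Gamma$, and its eigenvalues by $\nu_1\ge\dots\ge\nu_4$. They satisfy $\sum_j\nu_j=1$ and $\sum_j\nu_j^2=P$. Conjugating $\varrho$ by $U\otimes V$ conjugates $\varrho^\Gamma$ by $U\otimes V^*$, so local bases may be adapted to either operator.

In a given product basis let $p_{jk}=\bra{jk}\varrho\ket{jk}$, $z=\bra{00}\varrho\ket{11}$ and $z'=\bra{01}\varrho\ket{10}$. If $\varrho$ has only diagonal and antidiagonal entries, then \cite{yu}
\begin{equation}
\label{xstate}
C=2\max\{0,\ |z|-\sqrt{p_{01}p_{10}},\ |z'|-\sqrt{p_{00}p_{11}}\}\,.
\end{equation}
All our examples will be of this form, but our bounds will not assume it.

We use the normal form under local filtering \cite{vdd,leinaas}: for every full-rank state there are $L_A,L_B\in SL(2,\mathbb C)$ such that $\varrho_N=(L_A\otimes L_B)\varrho(L_A\otimes L_B)^\dagger$ is diagonal in the Bell basis. Such a filter changes $\varrho\tilde\varrho$ by a similarity, so the eigenvalues of the unnormalized operator $\varrho_N$ are the numbers $\mu_j$. After a Pauli rotation we may assume that $\mu_1$ belongs to the singlet. We draw two consequences for entangled states. Both extend to singular states by approximation, because the $\mu_j$ are continuous and the set of local bases is compact.

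The first is a version of the variational characterization of the concurrence by Verstraete, Dehaene and De Moor \cite{vdd}. The swap operator equals $-1$ on the singlet and $+1$ on the other Bell states, and it is the partial transpose of $\ket\Omega\bra\Omega$ with $\ket\Omega=\ket{00}+\ket{11}$. Therefore
\begin{equation}
C=-\bra\Omega\varrho_N^\Gamma\ket\Omega=-\bra v\varrho^\Gamma\ket v\,,\qquad \ket v=(L_A\otimes L_B^*)^\dagger\ket\Omega\,.
\end{equation}
The coefficient matrix of $\ket v$ has determinant one. In suitable local bases we thus have $\ket v=\xi\ket{01}+\xi^{-1}\ket{10}$ with $\xi>0$, and $C=-\xi^2p_{01}-\xi^{-2}p_{10}-2\,{\rm Re}\,z$. It follows that every entangled state admits local bases in which
\begin{equation}
\label{basis}
|z|\ge\tfrac12C+\sqrt{p_{01}p_{10}}\,.
\end{equation}

The second consequence concerns the $4\times4$ matrix with entries $\Tr[\varrho\,\sigma_j\otimes\sigma_k]$, $j,k=0,\dots,3$, where $\sigma_0=I$. Its determinant is $\det K$. Filters multiply this matrix by proper Lorentz transformations, so the determinant can be evaluated on $\varrho_N$. With $S=\sum_j\mu_j=C+2(\mu_2+\mu_3+\mu_4)$ we obtain
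\begin{equation}
|\det K|=S(C+2\mu_2)(C+2\mu_3)(C+2\mu_4)\ge C^2S^2\,.
\end{equation}
This is Lemma 1 of Ref.~\cite{milne} in homogeneous form. Since $S\ge C$ and $\sum_j\mu_j^2\le\mu_1^2+(\mu_2+\mu_3+\mu_4)^2=\frac12(S^2+C^2)$, Eq.~(\ref{purity}) gives
\begin{equation}
\label{det}
C^4\le|\det K|\,,\qquad 2P\le a^2+b^2+C^2+\frac{|\det K|}{C^2}\qquad(C>0)\,.
\end{equation}

Next we relate $C$ to the second eigenvalue of $\varrho^\Gamma$. Let $\varrho$ be entangled and take the bases of Eq.~(\ref{basis}). Local phase shifts make $z$ and $z'$ nonnegative. The $xy$ block of $M$ is then diagonal, with entries $2(z+z')$ and $-2(z-z')$. Positivity of $\varrho$ gives $z'\le\sqrt{p_{01}p_{10}}$, so both entries have modulus at least $C$. Passing to a submatrix does not increase singular values, hence the second singular value of $M$ is at least $C$.

Now rotate the qubits so that $M=-{\rm diag}\{\lambda_1,\lambda_2,\lambda_3\}$ with $\lambda_1\ge\lambda_2\ge|\lambda_3|$. We have just seen that $\lambda_2\ge C$. The state $\varrho_0=\frac12(\varrho+\tilde\varrho)$ is Bell diagonal, and its positivity requires $1-\lambda_1-\lambda_2+\lambda_3\ge0$. In decreasing order, the eigenvalues of $4\varrho_0^\Gamma$ are
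\begin{equation}
1+\lambda_1+\lambda_2-\lambda_3\,,\quad 1+\lambda_1-\lambda_2+\lambda_3\,,\quad 1-\lambda_1+\lambda_2+\lambda_3\,,\quad 1-\lambda_1-\lambda_2-\lambda_3\,.
\end{equation}
The third eigenvalue of $\varrho_0^\Gamma$ is therefore at least $\lambda_2/2\ge C/2$. By Weyl's inequality \cite{horn}, the third largest eigenvalue of a sum of two Hermitian matrices is at most the sum of their second largest eigenvalues. As $\tilde\varrho^{\,\Gamma}$ and $\varrho^\Gamma$ have the same spectrum, we get $\nu_2\ge C/2$.

We also need the known bound on the negativity \cite{vadd}. The partial transpose of a pure state $\psi$ is at least $-\frac12C(\psi)I$, and averaging over an optimal decomposition gives $\nu_4\ge-C/2$. In summary,
\begin{equation}
\label{nu}
\nu_2\ge\tfrac12C\,,\qquad \nu_4\ge-\tfrac12C\,.
\end{equation}
For separable states both inequalities are trivial, so they hold for all states.

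%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channels on one qubit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varrho=\cE\otimes\cI[\psi_s]$ be entangled, and choose the bases of Eq.~(\ref{basis}). The second qubit is totally mixed, so $p_{00}=\frac12-p_{10}$ and $p_{11}=\frac12-p_{01}$. Put $s=p_{01}+p_{10}$ and $g=\sqrt{p_{01}p_{10}}\le s/2$. Then
\begin{equation}
\sum_{jk}p_{jk}^2=\tfrac12-s+2s^2-4g^2\,,\qquad p_{00}p_{11}=\tfrac14-\tfrac12s+g^2\,.
\end{equation}
We insert $|z|\ge\frac12C+g$ into the two inequalities $P\ge\sum p_{jk}^2+2|z|^2$ and $|z|^2\le p_{00}p_{11}$. This gives
\begin{align}
P&\ge\tfrac38+\tfrac12C^2+2\big(s-\tfrac14\big)^2+2g(C-g)\,,\label{one1}\\
s&\le\tfrac12(1-C^2)-2Cg\,.\label{one2}
\end{align}

Suppose first that $g\le C$. The last term in Eq.~(\ref{one1}) is nonnegative, and so $P\ge\frac38+\frac12C^2$. If moreover $C^2\ge\frac12$, then Eq.~(\ref{one2}) gives $\frac14-s\ge\frac12C^2-\frac14\ge0$, and the bound improves to $P\ge\frac12(1+C^4)$.

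Suppose next that $g>C$. This can happen only for $C<\frac14$, because $g\le s/2\le\frac14$. The function $g(C-g)$ decreases for $g>C$, so we may replace $g$ by $s/2$ in Eq.~(\ref{one1}):
\begin{equation}
P\ge\tfrac12(1+C^2)-s(1-C)+\tfrac32s^2\ge\tfrac12(1+C^2)-\tfrac16(1-C)^2=P_W(C)\,.
\end{equation}
The difference $\frac38+\frac12C^2-P_W(C)=\frac1{24}(4C^2-8C+1)$ is positive for $C<1-\frac{\sqrt3}2$ and negative for larger $C\le1$. In all cases we therefore have $P\ge P_1(C)$, where
\begin{equation}
\label{P1}
P_1(C)=\begin{cases}
\frac13(1+C+C^2)\,,&0<C\le1-\frac{\sqrt3}2\,,\\[3pt]
\frac38+\frac12C^2\,,&1-\frac{\sqrt3}2\le C\le\frac1{\sqrt2}\,,\\[3pt]
\frac12(1+C^4)\,,&\frac1{\sqrt2}\le C\le1\,.
\end{cases}
\end{equation}
The opposite bound $P\le P_D(C)$ follows from Ref.~\cite{mintert}. It is also the case $b=0$ of Eq.~(\ref{bi1}) below.

It remains to see that all intermediate values occur. For $\eta,\kappa\in[0,1]$ let $\cA_{\eta,\kappa}$ denote amplitude damping followed by dephasing. It multiplies the population of $\ket1$ by $\eta$, transfers the rest to $\ket0$, and multiplies the off-diagonal elements by $\kappa\sqrt\eta$. By Eq.~(\ref{xstate}), the state $\cA_{\eta,\kappa}\otimes\cI[\psi_s]$ has
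\begin{equation}
\label{family0}
C=\kappa\sqrt\eta\,,\qquad P=\tfrac38+\tfrac12C^2+\tfrac12\big(\eta-\tfrac12\big)^2\,.
\end{equation}
At fixed $C$ the parameter $\eta$ ranges over $[C^2,1]$. The purity is smallest at $\eta=\max\{\frac12,C^2\}$ and equals $P_D(C)$ at $\eta=1$. For $C\ge1-\frac{\sqrt3}2$ it thus sweeps the whole interval $[P_1(C),P_D(C)]$. For smaller $C>0$ this interval is the unital band (\ref{unital}). Constant channels give $C=0$ and every purity in $[\frac14,\frac12]$.

We have proved that {\it channels on one qubit of a Bell state produce exactly the segment $C=0$, $\frac14\le P\le\frac12$, and the points with $C>0$ and}
\begin{equation}
\label{result1}
P_1(C)\le P\le\tfrac12(1+C^2)\,.
\end{equation}
Equivalently, the maximal concurrence vanishes for $P\le\frac13$ and is otherwise
\begin{equation}
\label{cmax}
C_{\max}(P)=\begin{cases}
\frac12\big(\sqrt{12P-3}-1\big)\,,&\frac13\le P\le\frac{5-2\sqrt3}4\,,\\[3pt]
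\sqrt{2P-3/4}\,,&\frac{5-2\sqrt3}4\le P\le\frac58\,,\\[3pt]
(2P-1)^{1/4}\,,&\frac58\le P\le1\,.
\end{cases}
\end{equation}
At $P=\frac12$, for example, the optimum is $C=\frac12$, while unital channels reach only $C\approx0.366$. It was expected in Ref.~\cite{ziman} that the non-unital boundary lies strictly above the Werner line for all $0<C<1$. In fact the two coincide up to $C=1-\frac{\sqrt3}2\approx0.134$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Channels on both sides: Spectral picture}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When both parties act, neither reduced state is fixed, and we need another trace of the maximally entangled input. We find it in the spectrum of $\varrho^\Gamma$.

Let $\varrho=\cE_A\otimes\cE_B[\Psi_d]$, where each channel maps a $d$-level system to a qubit. In the Heisenberg picture put $A_j=\cE_A^\dagger[\sigma_j]$ and $B_j=\cE_B^\dagger[\sigma_j]$. Then $a_j=\frac1d\Tr A_j$, $b_j=\frac1d\Tr B_j$ and $M_{jk}=\frac1d\Tr[A_jB_k^T]$. We use the scalar product $(X,Y)=\frac1d\Tr[X^\dagger Y]$. Let $x_A,y_A,x_B,y_B\in[0,1]$ be the corresponding norms of $A_x,A_y,B_x,B_y$, and write $\bar x=\sqrt{1-x^2}$. The Cauchy-Schwarz inequality gives
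\begin{equation}
\label{corr}
|M_{xx}|\le x_Ax_B\,,\qquad|M_{yy}|\le y_Ay_B\,.
\end{equation}

The same norms limit the polarizations, through the usual uncertainty relation for the noise added by a channel (see, e.g., Ref.~\cite{janssens}). Let $V$ be a Stinespring isometry of $\cE_A$ and put $N_j=(I-VV^\dagger)(\sigma_j\otimes I)V$. Then $N_j^\dagger N_k=\cE_A^\dagger[\sigma_j\sigma_k]-A_jA_k$. Hence $N_x$ and $N_y$ have norms $\bar x_A$ and $\bar y_A$, and $(N_x,N_y)=ia_z-(A_x,A_y)$. The last scalar product is real. The same applies to $\cE_B$, and so
\begin{equation}
\label{noise}
|a_z|\le\bar x_A\bar y_A\,,\qquad|b_z|\le\bar x_B\bar y_B\,.
\end{equation}
Equations (\ref{corr}) and (\ref{noise}) hold for every choice of local output bases.

Let $\Pi$ be a rank-two projector with $\Tr[\Pi\varrho^\Gamma]=\nu_1+\nu_2$. We adapt the bases to $\Pi$. The bilinear form $v^T(\sigma_y\otimes\sigma_y)v'$ is symmetric, and local unitaries change it only by a phase. By the Takagi factorization \cite{horn}, the range of $\Pi$ has an orthonormal basis $v_1,v_2$ with $v_1^T(\sigma_y\otimes\sigma_y)v_2=0$. Bring $v_1$ to its Schmidt form $\cos\alpha\ket{00}+\sin\alpha\ket{11}$, $0\le\alpha\le\frac\pi4$. The coefficients $c_{jk}$ of $v_2$ then obey
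\begin{equation}
c_{00}\cos\alpha+c_{11}\sin\alpha=0\,,\qquad c_{00}\sin\alpha+c_{11}\cos\alpha=0\,.
\end{equation}
If $\alpha\ne\frac\pi4$, then $c_{00}=c_{11}=0$. If $\alpha=\frac\pi4$, the matrix $(c_{jk})$ is traceless and hence unitarily similar to a matrix with zero diagonal. This similarity is implemented by some $U\otimes U^*$, which fixes $v_1$. In either case, after adjusting phases,
\begin{equation}
\ket{v_1}=\cos\alpha\ket{00}+\sin\alpha\ket{11}\,,\qquad\ket{v_2}=\cos\beta\ket{01}+\sin\beta\ket{10}\,.
\end{equation}
With $\theta=\alpha+\beta$ and $\varphi=\alpha-\beta$ we find
\begin{equation}
2\Pi-I=\cos\theta\cos\varphi\;\sigma_z\otimes I-\sin\theta\sin\varphi\;I\otimes\sigma_z+\sin\theta\cos\varphi\;\sigma_x\otimes\sigma_x-\cos\theta\sin\varphi\;\sigma_y\otimes\sigma_y\,.
\end{equation}
Take the trace with $\varrho^\Gamma$, and abbreviate $c_\theta=|\cos\theta|$, $s_\theta=|\sin\theta|$, and likewise for $\varphi$. Equations (\ref{corr}) and (\ref{noise}) yield
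\begin{equation}
2(\nu_1+\nu_2)-1\le c_\theta c_\varphi\,\bar x_A\bar y_A+s_\theta s_\varphi\,\bar x_B\bar y_B+s_\theta c_\varphi\,x_Ax_B+c_\theta s_\varphi\,y_Ay_B\,.
\end{equation}
The right-hand side is the scalar product of the vectors
\begin{equation}
(c_\theta\bar y_A,\ s_\theta\bar x_B,\ s_\theta x_B,\ c_\theta y_A)\qquad{\rm and}\qquad(c_\varphi\bar x_A,\ s_\varphi\bar y_B,\ c_\varphi x_A,\ s_\varphi y_B)\,,
\end{equation}
and both have unit length. The sum of the two largest eigenvalues is a convex function of a Hermitian matrix, so the resulting bound survives mixing. Thus {\it every state of the form (\ref{losr}), for every $d$, satisfies}
\begin{equation}
\label{spectral}
\nu_1+\nu_2\le1\,.
\end{equation}
Every partially entangled pure state violates this condition. Indeed, for $\cos\alpha\ket{00}+\sin\alpha\ket{11}$ with $0<\alpha<\frac\pi4$ one has $\nu_1+\nu_2=\cos^2\alpha+\cos\alpha\sin\alpha>1$.

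Equation (\ref{spectral}) turns any bound on $\nu_1$ into a bound on the purity. Suppose that $\nu_1\le\frac12(1+w)$, and put $\vec h=\frac12(1+w,\,1-w,\,C,\,-C)$. By this assumption, Eq.~(\ref{spectral}) and $\nu_4\ge-C/2$, the first three partial sums of $\vec\nu$ do not exceed those of $\vec h$. The total sums agree. Summation by parts gives
\begin{equation}
\sum_{j=1}^4\nu_j(h_j-\nu_j)=\sum_{k=1}^3(\nu_k-\nu_{k+1})\sum_{j=1}^k(h_j-\nu_j)\ge0\,.
\end{equation}
Hence $|\vec\nu|^2\le\vec\nu\cdot\vec h\le|\vec\nu|\,|\vec h|$, i.e., $P\le|\vec h|^2$. For the states (\ref{losr}) we conclude that
\begin{equation}
\label{master}
\nu_1\le\tfrac12(1+w)\quad\Longrightarrow\quad2P\le1+C^2+w^2\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bi-local channels}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to one singlet and two independent qubit channels. Let them act on Bloch vectors as $\vec r\to T_A\vec r+\vec a$ and $\vec r\to T_B\vec r+\vec b$. With $\hat a=\vec a\cdot\vec\sigma\otimes I$, $\hat b=I\otimes\vec b\cdot\vec\sigma$ and $\hat K=\sum K_{jk}\sigma_j\otimes\sigma_k$, the output is
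\begin{equation}
\label{bistate}
\varrho=\tfrac14\big[(I+\hat a)(I+\hat b)+\hat K\big]\,,\qquad K=-T_AT_B^T\,.
\end{equation}
We derive three bounds on its purity in terms of $a$, $b$ and $C$.

The first comes from Eq.~(\ref{master}). If $E_k$ are Kraus operators of $\cE_A$, then $\sigma_yE_k^*\sigma_y$ define a channel acting as $\vec r\to T_A\vec r-\vec a$. Consequently $\varrho'=\frac14[(I-\hat a)(I+\hat b)+\hat K]$ is also a state. Transposition followed by conjugation with $\sigma_y$ reverses all Pauli operators, and therefore
\begin{equation}
(I\otimes\sigma_y)\varrho^\Gamma(I\otimes\sigma_y)=\tfrac14\big[(I+\hat a)(I-\hat b)-\hat K\big]=\tfrac12(I-\hat a\hat b)-\varrho'\le\tfrac12(1+ab)I\,.
\end{equation}
We may thus take $w=ab$, which gives
\begin{equation}
\label{bi1}
2P\le1+C^2+a^2b^2\,.
\end{equation}

The second bound does not involve the concurrence. We maximize $P$ at fixed $\vec a$ and $\vec b$. The purity is convex in each channel, so we may replace first $\cE_A$ and then $\cE_B$ by an extreme point of the compact convex set of channels with the same shift. Such an extreme point has at most two Kraus operators (cf.\ Ref.~\cite{partha}). Indeed, if its Choi matrix had rank at least three, the Hermitian operators supported on its range would form a space of dimension at least nine. The vanishing of both partial traces imposes only seven real conditions, so the Choi matrix could be perturbed in two opposite directions within the set.

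Ruskai, Szarek and Werner \cite{ruskai} showed that a qubit channel with at most two Kraus operators has, up to rotations of its input and output, the matrix ${\rm diag}\{\cos\gamma,\cos\delta,\cos\gamma\cos\delta\}$ and the shift $(0,0,\sin\gamma\sin\delta)$. Hence $T_A^TT_A$ has eigenvalues $X_A\ge Y_A\ge X_AY_A$ in $[0,1]$, with
\begin{equation}
a^2=(1-X_A)(1-Y_A)\,,\qquad|T_A^T\vec a|=a\sqrt{X_AY_A}\,.
\end{equation}
The Cauchy-Schwarz inequality gives $\sqrt{X_AY_A}\le1-a$. The same holds for $\cE_B$, so $\zeta=\sqrt{X_AY_AX_BY_B}$ is at most $(1-a)(1-b)$. We insert Eq.~(\ref{bistate}) into Eq.~(\ref{purity}) and use von Neumann's trace inequality \cite{horn}:
\begin{align}
4P&=(1+a^2)(1+b^2)-2(T_A^T\vec a)\cdot(T_B^T\vec b)+\Tr[T_A^TT_AT_B^TT_B]\nonumber\\
&\le(1+a^2)(1+b^2)+2ab\zeta+X_AX_B+Y_AY_B+\zeta^2\,.
\end{align}
The inequality between the geometric and the arithmetic mean gives
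\begin{align}
2ab\zeta&\le X_AY_B(1-Y_A)(1-X_B)+X_BY_A(1-X_A)(1-Y_B)\nonumber\\
&=(1-a^2)(1-b^2)+\zeta^2-X_AX_B-Y_AY_B\,.
\end{align}
Together these give $4P\le2+2a^2b^2+2\zeta^2$. Hence all bi-local channels satisfy
\begin{equation}
\label{bi2}
2P\le1+a^2b^2+(1-a)^2(1-b)^2\,.
\end{equation}

The third bound uses the volume estimate $|\det T_A|\le(1-a)^2$ of Ref.~\cite{milne}, valid for every qubit channel. It can be recovered from Eq.~(\ref{noise}). Choose $\vec a=(0,0,a)$ and note that $A_j=a_jI+\sum_k(T_A)_{jk}\sigma_k$. The first two rows of $T_A$ have lengths $x_A$ and $y_A$, and $x_Ay_A\le1-\bar x_A\bar y_A\le1-a$. The third row has length at most $1-a$, because $A_z\le I$. Hadamard's inequality now gives the estimate. Thus $|\det K|\le G^2$ with $G=(1-a)(1-b)$, and for $C>0$ Eq.~(\ref{det}) implies
\begin{equation}
\label{bi3}
C^2\le G\,,\qquad2P\le a^2+b^2+2G+\frac{(G-C^2)^2}{C^2}\,.
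\end{equation}

Finally, we express the three bounds through a single parameter. Put
\begin{equation}
m=1-\tfrac12(a+b)\,,\qquad u=m(1-m)\,,\qquad f(x)=(1-x+x^2)^2=\tfrac12\big[1+x^4+(1-x)^4\big]\,.
\end{equation}
Then $ab\le(1-m)^2$, $G\le m^2$ and $a^2+b^2+2G=2-4u$. Equations (\ref{bi1}), (\ref{bi2}) and (\ref{bi3}) show that $C\le m$ and
\begin{align}
P&\le\tfrac12\big[1+C^2+(1-m)^4\big]\,,\label{m1}\\
P&\le f(m)=1-2u+u^2\,,\label{m2}\\
P&\le1-2u+\frac{(m^2-C^2)^2}{2C^2}\qquad(C>0)\,.\label{m3}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Achievable regions in C-P diagram}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two constant channels produce any product state, so the whole segment $C=0$, $\frac14\le P\le1$ is achievable. In the derivations below we assume $C>0$.

\subsection{Independent channels}

We eliminate $m$ from Eqs.~(\ref{m1})--(\ref{m3}) by distinguishing three cases.

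i) If $m\ge\sqrt C$, then Eq.~(\ref{m1}) gives $P\le\frac12[1+C^2+(1-\sqrt C)^4]=f(\sqrt C)$.

ii) If $1-\sqrt C\le m\le\sqrt C$, then Eq.~(\ref{m2}) gives $P\le f(m)\le f(\sqrt C)$, because $f(x)$ increases with $|x-\frac12|$.

iii) In the remaining case $m<1-\sqrt C$. Then $C<(1-m)^2$, that is, $1-m-C>u$. We show that $P$ does not exceed
\begin{equation}
\label{target}
1-2C+2C^2=1-2u+2(m-C)(1-m-C)\,.
\end{equation}
If $m-C\ge u/2$, the last term is at least $u^2$, and Eq.~(\ref{m2}) suffices. Otherwise $0\le m-C<u/2$. Then $C>m(1+m)/2$, and
\begin{equation}
r=\frac{m+C}C<\frac{3+m}{1+m}\,.
\end{equation}
By Eqs.~(\ref{m3}) and (\ref{target}) it is enough to check that $(m-C)r^2\le4(1-m-C)$. For $m\ge\frac14$ we have $r^2<(13/5)^2<8$, so the left-hand side is below $4u<4(1-m-C)$. For $m<\frac14$ we have $r^2<9$ and $m-C<\frac18$, so the left-hand side is below $\frac98$, while the right-hand side exceeds $2$.

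In all three cases $P\le P_2(C)=\max\{1-2C+2C^2,f(\sqrt C)\}$.

Two families of states show that there is no further restriction. The state $\cA_{\eta,\kappa}\otimes\cA_{\eta,1}[\psi_s]$ has the diagonal $(1-\eta,\frac\eta2,\frac\eta2,0)$ and $|z'|=\kappa\eta/2$. Hence
\begin{equation}
\label{family1}
C=\kappa\eta\,,\qquad P=(1-\eta)^2+\tfrac12\eta^2+\tfrac12C^2\,.
\end{equation}
At fixed $C$ we can take any $\eta\in[C,1]$. The purity equals $P_{\rm MEMS}(C)$ at $\eta=\max\{C,\frac23\}$, it equals $1-2C+2C^2$ at $\eta=C$, and it equals $P_D(C)$ at $\eta=1$.

The state $\cA_{\eta,\kappa}\otimes\cA_{\eta,1}[\phi_+]$ has
\begin{equation}
\label{family2}
p_{00}=\tfrac12\big[1+(1-\eta)^2\big]\,,\quad p_{01}=p_{10}=\tfrac12\eta(1-\eta)\,,\quad p_{11}=\tfrac12\eta^2\,,\quad z=\tfrac12\kappa\eta\,.
\end{equation}
For $\eta\in[\sqrt C,1]$ the choice $\kappa=1-\eta+C/\eta$ lies in $[0,1]$ and gives the concurrence $C$. At $\eta=1$ the purity is $P_D(C)$. At $\eta=\sqrt C$ we have $\kappa=1$ and $P=f(\sqrt C)$. The two families share the value $P_D(C)$, so by continuity they cover the whole interval $[P_{\rm MEMS}(C),P_2(C)]$.

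We have proved that {\it a physical point of the C-P diagram is achievable from a Bell state by a bi-local channel if and only if}
\begin{equation}
\label{result2}
P\le\max\big\{1-2C+2C^2,\ (1-\sqrt C+C)^2\big\}\,.
\end{equation}

With $x=\sqrt C$, the first expression minus the second equals $x(x-1)(x^2+3x-2)$. The first is therefore the larger one for $C<C_*$ and the second for $C>C_*$, and the boundary has a corner at
\begin{equation}
C_*=\tfrac12(13-3\sqrt{17})\approx0.315\,,\qquad P_*=149-36\sqrt{17}\approx0.568\,.
\end{equation}
Up to the purity $P_*$, bi-local channels reach every physical point. For $P>P_*$ a gap opens, and the excluded values of the concurrence are
\begin{equation}
\tfrac12\big(1-\sqrt{2P-1}\big)<C<\tfrac14\Big(1+\sqrt{4\sqrt P-3}\Big)^2\,.
\end{equation}

\subsection{Correlated channels and many Bell pairs}

For the general states (\ref{losr}), Eqs.~(\ref{nu}) and (\ref{spectral}) give $\nu_1\le1-\nu_2\le1-C/2$. We can thus use Eq.~(\ref{master}) with $w=1-C$, and obtain $P\le\frac12[1+C^2+(1-C)^2]=1-C+C^2$.

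To attain this bound, let the parties share $\phi_+$ and one biased coin. With probability $\eta$ one of them applies $\cA_{1,\kappa}$, and with probability $1-\eta$ both reset their qubits to $\ket0$. The output has $p_{00}=1-\frac\eta2$, $p_{11}=\frac\eta2$ and $z=\kappa\eta/2$, so that
\begin{equation}
\label{family3}
C=\kappa\eta\,,\qquad P=\tfrac12\big[1+C^2+(1-\eta)^2\big]\,.
\end{equation}
As $\eta$ runs over $[C,1]$ at fixed $C$, the purity covers $[P_D(C),1-C+C^2]$. The lower physical values are supplied by Eq.~(\ref{family1}).

Hence {\it a physical point is achievable from any number of Bell pairs, by local channels and shared randomness, if and only if}
\begin{equation}
\label{result3}
P\le1-C+C^2\,.
\end{equation}
One pair and one shared coin already fill this region. For $P>\frac34$ the interval $|C-\frac12|<\sqrt{P-3/4}$ stays out of reach, however much maximal entanglement is supplied.

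%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics in C-P diagram}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The extremal channels found above arise from simple Markovian evolutions. Relaxation to $\ket0$ with the decay time $T_1$ and the decoherence time $T_2\le2T_1$ is the semigroup $\cA_{\eta,\kappa}$ with $\eta=e^{-t/T_1}$ and $\kappa\sqrt\eta=e^{-t/T_2}$. In Ref.~\cite{ziman} it appears as homogenization with a pure fixed point. Pure decay corresponds to $T_2=2T_1$, i.e., $\kappa=1$.

\subsection{Decay of one qubit}

By Eq.~(\ref{family0}), pure decay follows the boundary (\ref{cmax}) for exactly one half-life, $0\le t\le T_1\ln2$, and then enters the interior of the region. The middle arc of the boundary consists of the states reached at $t=T_1\ln2$ for different ratios $T_1/T_2$, with $C=2^{-T_1/T_2}$. The remaining arc is the final part of the depolarization line.

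\subsection{Decay of both qubits}

Let both qubits undergo pure decay at the same rate. The state $\phi_+$ evolves along $C=\eta^2$, $P=f(\eta)$, and stays on the boundary (\ref{result2}) as long as $C\ge C_*$. The singlet evolves along $C=\eta$, $P=1-2\eta+2\eta^2$. It follows the MEMS line down to $C=\frac23$, crosses the region, and runs along the opposite boundary for $C\le C_*$.

Both evolutions end in a pure state, and in both the purity first drops. Such a drop cannot be avoided. Consider any continuous family $\varrho_t=\cE_A^t\otimes\cE_B^t[\psi_s]$, Markovian or not, that starts at a Bell state and tends to a pure product state. The parameter $m$ moves continuously from $1$ towards $0$. When it equals $\frac12$, Eq.~(\ref{m2}) gives
\begin{equation}
P\le f(\tfrac12)=\tfrac9{16}\,.
\end{equation}
This constant is optimal, because $P=f(\eta)\ge\frac9{16}$ throughout the decay of $\phi_+$.

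\subsection{Correlated reset}

A continuous evolution within the class (\ref{losr}) that leads from $C=1$ to $C=0$ passes through $C=\frac12$, where Eq.~(\ref{result3}) forces $P\le\frac34$. This value is also optimal. If both qubits of $\phi_+$ are reset at a common, exponentially distributed time, we obtain the family (\ref{family3}) with $\kappa=1$. It lies on the boundary $P=1-C+C^2$ at all times.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the exact regions of the C-P diagram that local noise produces from maximally entangled states. For a given $C>0$ the achievable purities form an interval with the following end points:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline\hline
Channels & Minimal purity & Maximal purity\\
\hline
Unital, on one or both qubits \cite{ziman,helm} & $P_W(C)$ & $\frac12(1+C^2)$\\
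Arbitrary, on one qubit & $P_1(C)$ & $\frac12(1+C^2)$ \cite{mintert}\\
Arbitrary bi-local & $P_{\rm MEMS}(C)$ & $\max\{1-2C+2C^2,(1-\sqrt C+C)^2\}$\\
Any number of pairs, shared randomness & $P_{\rm MEMS}(C)$ & $1-C+C^2$\\
\hline\hline
\end{tabular}
\end{center}
The second and third rows answer the questions of Ref.~\cite{ziman} on non-unital and bi-local channels.

Each of the four regions is strictly contained in the next one, and the last is strictly contained in the physical region. For a pair prepared in a Bell state, the two numbers $C$ and $P$ can therefore certify properties of the noise. A point outside the second region shows that both qubits were affected. A point outside the third shows that the noise was not independent. A point outside the fourth cannot be explained by local channels with shared randomness, even if the two environments share Bell pairs of their own.

Several questions remain open. The inequality $\nu_1+\nu_2\le1$ is a necessary condition for the form (\ref{losr}). It is strong enough to fix the C-P region, but we have not characterized the achievable states themselves. Our bounds also rely on a maximally entangled input and on qubit outputs. The regions for partially entangled inputs, and an analogue of Eq.~(\ref{spectral}) for larger output systems, are still to be found.

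\end{document}
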